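\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The lifetime of anomalous quasi normal modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the longitudinal current modes of magnetic AdS$_5$ black branes, keeping the backreaction of the magnetic field. At large Chern-Simons coupling these modes are long lived at any temperature, whether or not the ground state carries entropy. We obtain their width, including its prefactor, for general matter content, and determine when it vanishes. We then show that backreaction limits the lifetime. In Einstein gravity with bounded scalars and negative vacuum energy, every such mode obeys $|\Re\omega/\Im\omega|\leq(C\nu)^{\nu}$, where $\nu$ is an explicit multiple of the coupling and $C$ is independent of the temperature and the magnetic field. The extremal magnetic brane saturates this bound up to the value of $C$.}

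\begin{document}
\maketitle

\section{Introduction}

Holography has pointed to several consequences of anomalies which were later understood without it, anomalous transport being the best known \cite{Erdmenger,Banerjee,Son}. A more recent candidate is the anomalous resonance. When a theory with a large 't~Hooft anomaly is placed in a magnetic field $B$, a current along the field keeps oscillating long after its source has been removed. Whether this could be measured depends on the lifetime of the oscillation.

The responsible quasi normal modes were found numerically in \cite{Ammon16}, and on backreacted geometries in \cite{Ammon17,Grieninger}. Analytic work has centered on the probe limit, where the Chern-Simons coupling $\lambda$ is sent to infinity at fixed $\lambda B$. Haack, Sarkar and Yarom \cite{HSY} showed that in empty AdS the frequencies are real Landau levels, and asked whether such modes survive backreaction. In a model with three gauge fields, the first corrections in $1/\lambda$ were also found to be real \cite{MSWY}. The most general result is due to Waeber and Yarom \cite{WY}. They showed that, in the probe limit and at zero temperature, the frequencies are real for any matter content, provided that the near horizon exponents satisfy an inequality and the background is locally stable. More recently, backreacted simulations \cite{GSW} have suggested that for large enough $\lambda$ the lifetime can be made arbitrarily long by cooling.

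In this work we compute the lifetime. We drop the probe limit, the restriction to zero temperature, the inequality and the stability assumption of \cite{WY}, and show that long lived modes still exist at large $\lambda$. Their width is smaller than any power of $1/\lambda$, and we determine it up to a factor which tends to one. We also show, for a class of theories containing the scalar models of \cite{WY,GSW}, that at finite $\lambda$ the number of oscillations per lifetime is bounded uniformly in the temperature. For these theories the answer to the question of \cite{HSY} is negative.

The modes decay by tunneling. Rigorous width formulas for tunneling resonances are well known in quantum mechanics, e.g., \cite{HS}, and the corresponding modes of AdS black holes at large angular momentum were studied in \cite{FL,Gannot}. We borrow complex rotation of the radial coordinate from \cite{AC} and WKB error bounds from \cite{Olver}.

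Section \ref{S:Setup} introduces the fluctuation equation and our assumptions. The width is derived in section \ref{S:Large} and the uniform bound in section \ref{S:Finite}. Section \ref{S:Examples} gives examples and shows that the bound is sharp. We conclude in section \ref{S:Discussion}. The estimates on the background used in section \ref{S:Finite} are proved in appendix \ref{A:Estimates}.

\section{Setup}
\label{S:Setup}

We use the action of \cite{WY},
\begin{equation}
S=S_{gravity+matter}-\int\sqrt{-g}\left(\frac14V_F(\Phi)F_{\mu\nu}F^{\mu\nu}+\lambda\epsilon^{\mu\nu\rho\sigma\tau}A_\mu F_{\nu\rho}F_{\sigma\tau}\right)d^5x\,,
\end{equation}
where $V_F>0$ and the first term contains neither $A$ nor $\lambda$. A magnetic brane is a solution of the form
\begin{equation}
\label{E:brane}
g=N^2(-dt^2+du^2)+L_\perp^2(dx_1^2+dx_2^2)+L_\parallel^2dx_3^2\,,\qquad F=B\,dx_1\wedge dx_2\,,
\end{equation}
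with $N$, $L_\perp$, $L_\parallel$ and $\Phi$ functions of $u$. The boundary is at $u=0$, where $N,L_\perp,L_\parallel\sim1/u$, and the horizon is at $u=\infty$. We take $\lambda,B>0$. Since $F\wedge F=0$ the solution does not depend on $\lambda$, so we may vary $\lambda$ on a fixed, fully backreacted geometry. The probe backgrounds of \cite{WY} are also of the form \eqref{E:brane}.

Consider the fluctuation $\delta A=e^{-i\omega t}(a_t(u)dt+a(u)dx_3)$ with $\omega\neq0$. Because $F_{\mu\rho}\delta F_\nu{}^\rho=0$, it sources neither the metric nor $\Phi$ at linear order. The $t$ and $u$ components of the Maxwell equation give $V_FL_\perp^2L_\parallel N^{-2}\delta F_{tu}=\pm24\lambda B\,\delta A_3$, the sign being set by the orientation. The $x_3$ component then reads
\begin{equation}
\label{E:main}
(\sigma a')'=\sigma Qa\,,\qquad Q=\kappa^2W-\omega^2\,,
\end{equation}
where
\begin{equation}
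\kappa=24\lambda B\,,\qquad\sigma=\frac{V_FL_\perp^2}{L_\parallel}\,,\qquad W=\frac{N^2}{V_F^2L_\perp^4}\,.
\end{equation}
Equivalently, $\psi=\sqrt\sigma\,a$ satisfies
\begin{equation}
\label{E:Schrodinger}
\psi''=(Q+U)\psi\,,\qquad U=(\sqrt\sigma)''/\sqrt\sigma\,.
\end{equation}

Near the boundary we assume that, for some $\alpha\geq1$,
\begin{equation}
\label{E:UV}
\sigma=u^{-\alpha}(1+o(1))\,,\qquad W=u^{2\alpha}(1+o(1))\,,
\end{equation}
and that the $k$'th derivatives of $\ln\sigma$ and $\ln W$ are $O(u^{-k})$ for $k=1,2$. The usual case, $V_F\to1$, has $\alpha=1$. Larger $\alpha$ describes the growing $V_F$ allowed in \cite{WY}.

Near the horizon we assume that $\sigma$ and $W$ extend holomorphically, without zeros, to a sector $|\arg u|<2\vartheta$ at large $\Re u$, with $0<\vartheta<\pi/4$. In this sector we require $\sigma'/\sigma=O(1/u)$ and
\begin{equation}
\label{E:IR}
W=W_0\,e^{-4\pi Tu}(1+o(1))\quad(T>0)\,,\qquad W=W_0\,u^{-p}(1+o(1))\quad(T=0)\,.
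\end{equation}
By Cauchy's estimate, in a smaller sector $U=O(u^{-2})$, and the $k$'th derivative of $\ln W$ is $O(1)$ for $T>0$ and $O(u^{-k})$ for $T=0$. The first case of \eqref{E:IR} holds at any analytic non degenerate horizon. In the second case $p$ may be any real number. The geometries of \cite{WY} have $N^2\sim r^{1+z}$, $L_\perp=L_\parallel\sim r^y$ and $V_F\sim r^x$ with $dr=-N^2du$, so that
\begin{equation}
p=\frac{1+z-2x-4y}{z}\,.
\end{equation}
Their inequality $2x+4y>1+z$ is $p<0$. For $p\leq0$ we will use our assumptions only on the real axis.

The solution with $a(0)=0$ is obtained by iterating
\begin{equation}
\label{E:Volterra}
a(u)=\int_0^u\frac{d\tilde u}{\sigma(\tilde u)}\left(1+\int_0^{\tilde u}\sigma Qa\right)\,.
\end{equation}
It is entire in $\omega^2$, real for real $\omega$, and satisfies
\begin{equation}
\label{E:identity}
\int_0^u\sigma\left(|a'|^2+(\kappa^2W-\omega^2)|a|^2\right)=\sigma\bar aa'\big|_u\,.
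\end{equation}
The ingoing solution is the one for which $\psi$ is square integrable at the horizon when $\Im\omega>0$, continued analytically in $\omega$. For $T>0$ this amounts to regularity in Eddington-Finkelstein coordinates. A quasi normal mode occurs when the two solutions are proportional. We write $\omega=\Omega-i\Gamma$ and, using the symmetry $\omega\to-\bar\omega$, take $\Omega>0$.

\section{Analysis at large coupling}
\label{S:Large}

We will need the WKB approximation with its error bound \cite[ch.~6]{Olver}. Take a path to infinity along which $Q\neq0$ and the real part of $\zeta=\int\sqrt Q\,du$ does not decrease. Such a path is called progressive. Then
\begin{equation}
\label{E:WKB}
\psi=Q^{-1/4}e^{-\zeta}h
\end{equation}
solves \eqref{E:Schrodinger} if
\begin{equation}
h(u)=1+\frac12\int_u^\infty\left(1-e^{2\zeta(u)-2\zeta(\tilde u)}\right)\chi h\,d\tilde u\,,\qquad\chi=UQ^{-1/2}-Q^{-1/4}(Q^{-1/4})''\,.
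\end{equation}
The exponential has modulus at most one, so iteration gives
\begin{equation}
\label{E:error}
|h-1|\,,\ |Q^{-1/2}h'|\ \leq e^{\mathcal E(u)}-1\,,\qquad\mathcal E(u)=\int_u^\infty|\chi|\,|d\tilde u|\,.
\end{equation}

Let us first keep $\kappa$ fixed. Suppose that $T>0$ or $p>0$, and that $|\arg\omega|\leq\vartheta/2$. Far out in the sector $\sqrt Q\to-i\omega$ and $\chi=O(u^{-2})$. A ray in the direction $e^{i\vartheta}$ is therefore progressive there, and \eqref{E:WKB} gives a solution, holomorphic in $\omega$, which decays exponentially along the ray together with its derivative. It also decays along parallel rays because $Q+U$ is bounded. It is unique up to a factor because two decaying solutions have zero Wronskian.

A large real $u$ can be joined to the ray by a vertical segment. This segment is progressive and adds $O(1/u)$ to $\mathcal E$, so $h\to1$ along the real axis too. For $\Im\omega>0$ the solution thus decays at the horizon, and we conclude that the ingoing solution is the one which decays along these rays. For real $\omega$ it carries a non zero flux $\Im\bar\psi\psi'$, whereas \eqref{E:Volterra} carries none. Hence, if $T>0$ or $p>0$, no quasi normal frequency is real, whatever the value of $\kappa$.

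If $p<0$, consider the positive form $\int\sigma(|a'|^2+\kappa^2W|a|^2)$ on functions with $a(0)=0$. Its domain embeds compactly in $L^2(\sigma du)$, because $W\to\infty$ at the horizon and $\int_0^\epsilon\sigma|a|^2\leq C\epsilon^2\int_0^\epsilon\sigma|a'|^2$ at the boundary. For every $\kappa>0$ there is then an infinite sequence of modes with $\omega^2>0$. This is the conclusion of \cite{WY}. Positivity of the form excludes a zero mode, so no stability assumption is needed in this channel.

We now send $\kappa\to\infty$ on a fixed brane. Put
\begin{equation}
\ell=\kappa^{-1/(1+\alpha)}\,,\qquad u=\ell\xi\,,\qquad\omega=\varpi/\ell\,.
\end{equation}
By \eqref{E:UV}, the limiting equation at fixed $\xi$ is
\begin{equation}
\label{E:model}
-\partial_\xi^2\Psi+\left(\frac{\alpha(\alpha+2)}{4\xi^2}+\xi^{2\alpha}\right)\Psi=\varpi^2\Psi\,.
\end{equation}
It has simple eigenvalues $0<\varpi_1<\varpi_2<\ldots$. We normalize its eigenfunctions by
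\begin{equation}
\label{E:normalization}
\Psi_n\sim(\xi^{2\alpha}-\varpi_n^2)^{-1/4}\exp\left(-\int_0^\xi(t^{2\alpha}-\varpi_n^2)_+^{1/2}dt\right)\,,\qquad\xi\to\infty\,,
\end{equation}
where $f_+=\max(f,0)$. In what follows $\varpi$ ranges over a compact set $\mathcal D$ which excludes the origin and lies in a narrow sector $|\arg\varpi|\leq\delta$.

To follow the ingoing solution back to the boundary we need a progressive path which avoids the turning point near the horizon. It starts at $u=\ell X$, with $X$ large and fixed. For $p\leq0$ there is no such turning point at large $\kappa$, and we use the real axis. Otherwise, let $u_*$ be the point where the leading term in \eqref{E:IR} equals $2|\omega|^2/\kappa^2$. Note that $u_*\to\infty$. We follow the real axis up to $u_*$. On this segment $\kappa^2W\geq\frac32|\omega|^2$, so it is progressive. We then continue along $u=u_*+te^{i\vartheta}$, where, uniformly in $t\geq0$,
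\begin{equation}
\label{E:ray}
\frac{Q}{|\omega|^2}=2e^{-\tau}(1+o(1))-e^{2i\arg\omega}\,,\qquad\tau=\begin{cases}4\pi T(u-u_*)&T>0\,,\\p\ln(u/u_*)&T=0\,.\end{cases}
\end{equation}

In both cases $0<\arg(d\tau/dt)\leq\vartheta$, so that $0<\Im\tau\leq\tan\vartheta\,\Re\tau$ for $t>0$. The curve $2e^{-\tau}-1$ runs from $1$ to $-1$. It lies in the lower half plane as long as $\Im\tau<\pi$, and afterwards stays within $2e^{-\pi\cot\vartheta}<\sin\vartheta$ of $-1$. It therefore keeps away from zero, and its argument stays in $[-\pi-\vartheta,0]$. For small $\delta$ and large $\kappa$ it follows that $-\pi-\frac32\vartheta\leq\arg Q\leq\frac12\vartheta$, and so $\Re(e^{i\vartheta}\sqrt Q)>0$. Thus the whole path is progressive, and on it $|Q|\geq c(\kappa^2|W|+|\omega|^2)$.

The last inequality implies
\begin{equation}
|\chi|\leq\frac{C}{|Q|^{1/2}}\left(|U|+\frac{\kappa^2|W|}{|Q|}\left(|(\ln W)'|^2+|(\ln W)''|\right)\right)\,.
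\end{equation}
Up to a fixed large radius this is at most $C\kappa^{-1}u^{-2-\alpha}$. Beyond that radius it is at most $C/|\omega u^2|$ when $T=0$. When $T>0$ there is an additional term $C|\omega|^{-1}\min(1,\kappa^2|W|/|\omega|^2)$, whose integral is $O(\ln\kappa/|\omega|)$ since $u_*=O(\ln\kappa)$. Therefore
\begin{equation}
\label{E:total}
\mathcal E(\ell\xi)\leq C\xi^{-1-\alpha}+o(1)\,,\qquad\xi\geq X\,.
\end{equation}
We take $X$ large enough that $|h-1|<1/2$ at $\xi=X$.

Let $\psi$ be $\ell^{-1/2}$ times \eqref{E:WKB}, with $\zeta$ measured from $\xi=X$. By \eqref{E:error} and \eqref{E:total}, $\psi$ and $\partial_\xi\psi$ are bounded at $X$. The rescaled first order system for $(a,\sigma a')$ has convergent coefficients, so every sequence $\kappa\to\infty$ has a subsequence along which $\psi$ tends to a solution of \eqref{E:model}. By \eqref{E:total} the limit has the WKB form with $h\to1$ as $\xi\to\infty$, which determines it uniquely. Hence $\psi$ converges, uniformly on $\mathcal D$, to the decaying solution of \eqref{E:model}. Likewise, \eqref{E:UV} and \eqref{E:Volterra} show that the solution $\varphi\sim\xi^{1+\alpha/2}$ of \eqref{E:Schrodinger} converges to the corresponding solution of \eqref{E:model}.

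The quasi normal frequencies are the zeros of the holomorphic function
\begin{equation}
G_\kappa(\varpi)=\frac{\varphi\,\partial_\xi\psi-\psi\,\partial_\xi\varphi}{\psi(X)}\,.
\end{equation}
We have shown that $G_\kappa\to G_\infty$, whose zeros are the $\varpi_n$. Differentiating \eqref{E:model} in $\varpi$ and using Green's identity on $(0,X)$ and $(X,\infty)$ gives
\begin{equation}
\label{E:Gprime}
G_\infty'(\varpi_n)=\frac{2\varpi_n\varphi(X)}{\Psi_n(X)^2}\int_0^\infty\Psi_n^2\,d\xi\,,
\end{equation}
which is real and non zero. By Hurwitz's theorem, $G_\kappa$ has exactly one zero $\ell(\Omega_n-i\Gamma_n)$ near each $\varpi_n$, and no others in $\mathcal D$. Since $G_\kappa'\to G_\infty'$, integrating from this zero to the real axis yields
\begin{equation}
\label{E:ImG}
\Im G_\kappa(\ell\Omega_n)=\ell\,\Gamma_n\,G_\infty'(\varpi_n)(1+o(1))\,.
\end{equation}
The error here is relative, so \eqref{E:ImG} is useful however small $\Gamma_n$ may be.

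It remains to evaluate the left hand side, which involves only a real frequency. There $\varphi$ is real, and
\begin{equation}
\label{E:flux}
\Im G_\kappa=\frac{\varphi(X)}{|\psi(X)|^2}\,\Im(\bar\psi\,\partial_\xi\psi)\,.
\end{equation}
For $p\leq0$ the solution $\psi$ is real, so $\Gamma_n=0$. In the other cases \eqref{E:ray} holds throughout the wedge $|\arg(u-u_*)|\leq\vartheta$, where $2e^{-\tau}-1$ has one simple zero. By Rouch\'e's theorem so does $Q$, and by reflection symmetry this zero is real. We may therefore compute $\zeta$ along the upper side of the real axis, where $\sqrt Q$ is positive before the zero and imaginary after it.

Rescale $\psi$ by a constant so that $\Re\zeta=\int_0^u\sqrt{Q_+}$. Then $\psi(X)\to\Psi_n(X)$ by \eqref{E:normalization}. The flux is conserved, and can be evaluated at $u\to\infty$, where $h\to1$. It equals $e^{-2I(\Omega_n)}$, with
\begin{equation}
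\label{E:I}
I(\Omega)=\int_0^\infty\left(\kappa^2W-\Omega^2\right)_+^{1/2}du\,.
\end{equation}

Combining \eqref{E:Gprime}--\eqref{E:I} gives our first main result. \emph{On any magnetic brane obeying the assumptions of section \ref{S:Setup}, and for each fixed $n\geq1$, there is at large $\kappa$ exactly one quasi normal frequency with $\ell\omega$ near $\varpi_n$. It satisfies}
\begin{equation}
\label{E:width}
\Omega_n=\varpi_n\kappa^{\frac1{1+\alpha}}(1+o(1))\,,\qquad\frac{\Gamma_n}{\Omega_n}=\frac{e^{-2I(\Omega_n)}}{2\varpi_n^2\int_0^\infty\Psi_n^2\,d\xi}\,(1+o(1))\,.
\end{equation}
\emph{The width vanishes if and only if $T=0$ and $p\leq0$.} In the notation of \cite{WY}, the necessary and sufficient condition for real modes at large $\kappa$ is $2x+4y\geq1+z$.

For $\alpha=1$ the constants are elementary. We have $\varpi_n^2=4n$, as in \cite{HSY}, and the right hand side of \eqref{E:normalization} behaves as $(e/n)^n\xi^{2n-1/2}e^{-\xi^2/2}$. Thus, in terms of Laguerre polynomials,
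\begin{equation}
\Psi_n=(-1)^{n-1}(n-1)!\left(\frac en\right)^n\xi^{3/2}e^{-\xi^2/2}L^1_{n-1}(\xi^2)\,.
\end{equation}
Using $\int_0^\infty te^{-t}L^1_{n-1}(t)^2dt=n$ we find
\begin{equation}
\label{E:universal}
\Omega_n=2\sqrt{n\kappa}\,(1+o(1))\,,\qquad\frac{\Gamma_n}{\Omega_n}=\left(\frac{n^ne^{-n}}{2\,n!}\right)^2e^{-2I(\Omega_n)}(1+o(1))\,.
\end{equation}
The matter content enters only through $I$. The prefactor differs from the semiclassical value $1/8\pi n$ by a correction of the type found by Furry \cite{Furry}.

The leading behavior of $I$ follows from dominated convergence when $\sqrt W$ is integrable, and from the tail \eqref{E:IR} when it is not. For $\alpha=1$,
\begin{equation}
\label{E:cases}
\ln\frac{\Omega_n}{\Gamma_n}\sim\begin{cases}
2\kappa\int_0^\infty\sqrt W\,du&T>0\ \hbox{ or }\ p>2\,,\\[3pt]
\sqrt{W_0}\,\kappa\ln\kappa&p=2\,,\\[3pt]
4\sqrt{n\kappa}\left(\frac{\kappa W_0}{4n}\right)^{1/p}\int_0^1\sqrt{t^{-p}-1}\,dt\quad&0<p<2\,.
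\end{cases}
\end{equation}
Extremal AdS$_2\times\mathbb R^3$ horizons have $p=2$. Their ground state entropy makes the width non zero, but the width is still smaller than any exponential in $\kappa$.

\section{Analysis at finite coupling}
\label{S:Finite}

So far we have not used the Einstein equations. They restrict the barrier $\kappa^2W$, because the magnetic field which builds the barrier also curves the geometry. In units where $16\pi G_N=1$, take
\begin{equation}
\label{E:Einstein}
S_{gravity+matter}=\int\sqrt{-g}\left(R-\frac12\sum_i(\nabla\Phi^i)^2+3P(\Phi)\right)d^5x\,,
\end{equation}
with finitely many scalars and with $P$ and $V_F$ real analytic. Pure AdS has $P=4$. Fix a compact set $\mathcal K$ of field values on which $P$ and $V_F$ are positive. We consider all backreacted branes \eqref{E:brane} whose scalars stay in $\mathcal K$, and which either have a smooth horizon with $T>0$ or tend to AdS$_3\times\mathbb R^2$ with constant scalars. Define
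\begin{equation}
\label{E:nu}
\nu=48\lambda\max_{\mathcal K}V_F^{-3/2}\,,\qquad m=\frac{\sqrt{V_F}\,B}{2L_\perp^2}\,,\qquad H_0=\frac12\min_{\mathcal K}\sqrt P\,.
\end{equation}
We assume $\nu\geq\nu_0$ for an arbitrary fixed $\nu_0>0$. From now on $c$, $C$, $K$ and $K_i$ denote positive constants which depend only on $P$, $V_F$, $\mathcal K$ and $\nu_0$. In particular, $c\nu Nm\leq\kappa\sqrt W\leq\nu Nm$.

In appendix \ref{A:Estimates} we derive the following properties of these branes. We write $N_j=N(u_j)$.
\begin{enumerate}
\item $-N'\geq H_0N^2$, and hence $u\leq1/(H_0N)$. Moreover, $m\leq C\min(1,B/N^2)$ and $|W'/W|+|\sigma'/\sigma|\leq C|N'/N|$.
\item For $u_2<u_1$ one has $\int_{u_2}^{u_1}Nm\,du\leq\ln(N_2/N_1)+C$.
\item If $m\leq H_0/2$ on $(0,u_2]$ and $a(0)=0$, then $N_2^2\int_0^{u_2}\sigma|a|^2\leq C\int_0^{u_2}\sigma|a'|^2$.
\item Either $m\leq H_0/2$ everywhere, or $m\geq c\min(1,B/N^2)$ everywhere.
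\item $\sigma$ and $W$ are holomorphic and non zero in a sector $|\arg u|<2\vartheta$ which is the same for all the branes. There $|\sigma'/\sigma|\leq CN(\Re u)$ and $|U|+\kappa^2|W|\leq C\nu^2N(\Re u)^2$.
\end{enumerate}
The unit coefficient of the logarithm in property 2 is what will make our bound sharp.

Let $a$ be any quasi normal mode. We wish to bound $\Omega/|\Gamma|$, so we may assume that $|\arg\omega|\leq\vartheta/2$. Define $u_1$ by $N_1=|\omega|/(K\nu)$, with $K$ large. On the ray $u_1+te^{i\vartheta}$, property 5 gives $|U+\kappa^2W|\leq C|\omega|^2/K^2$. The Riccati equation for $\eta=\psi'/\psi-i\omega$ is solved on this ray by a fixed point of
\begin{equation}
\eta(u)=-\int_u^\infty e^{2i\omega(\tilde u-u)}\left(U+\kappa^2W-\eta^2\right)d\tilde u\,.
\end{equation}
The modulus of the kernel integrates to at most $1/(2|\omega|\sin\frac\vartheta2)$. For large $K$ the right hand side is therefore a contraction on the ball $|\eta|\leq\frac14|\omega|\sin\frac\vartheta2$. The resulting $\psi$ decays along the ray, so it is the ingoing solution. Since $|\sigma'/\sigma|\leq CN_1$ at $u_1$, we conclude, for large $K$, that
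\begin{equation}
\label{E:free}
|a'/a-i\omega|\leq|\omega|/4\quad\hbox{and}\quad\kappa^2W\leq|\omega|^2\qquad\hbox{at }u=u_1\,.
\end{equation}

Next we bound the growth of the mode toward the boundary. Let
\begin{equation}
q=\sqrt{|\omega|^2+\kappa^2W}\,,\qquad\rho=\sigma\left(q|a|^2+|a'|^2/q\right)\,.
\end{equation}
From \eqref{E:main}, $|\rho'|\leq(2q+|\sigma'/\sigma|+|q'/q|)\rho$. We also have $q\leq|\omega|+\nu Nm$ and $|\omega|u_1\leq C\nu$. By property 1, for any $u_2<u_1$,
\begin{equation}
\label{E:growth}
\ln\frac{\max_{[u_2,u_1]}\rho}{\rho(u_1)}\leq2\nu\int_{u_2}^{u_1}Nm\,du+C\ln\frac{N_2}{N_1}+C\nu\,.
\end{equation}

Suppose that $u_2$ is chosen so that
\begin{equation}
\label{E:coercive}
\int_0^{u_2}\sigma\left(|a'|^2+\kappa^2W|a|^2\right)\geq2|\omega|^2\int_0^{u_2}\sigma|a|^2\,.
\end{equation}
The real part of \eqref{E:identity} then gives $|\omega|^2\int_0^{u_2}\sigma|a|^2\leq\rho(u_2)$. As $|\omega|\sigma|a|^2\leq\rho$, it follows that
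\begin{equation}
|\omega|^2\int_0^{u_1}\sigma|a|^2\leq(1+|\omega|u_1)\max_{[u_2,u_1]}\rho\,.
\end{equation}
On the other hand, the imaginary part of \eqref{E:identity} and \eqref{E:free} give $2\Omega\Gamma\int_0^{u_1}\sigma|a|^2\geq c\rho(u_1)$. Thus $\Gamma>0$ and, by \eqref{E:growth},
\begin{equation}
\label{E:almost}
\ln\frac\Omega\Gamma\leq2\nu\int_{u_2}^{u_1}Nm\,du+C\ln\frac{N_2}{N_1}+C\nu\,.
\end{equation}

To choose $u_2$ we use property 4. If $m\leq H_0/2$ everywhere, take $N_2=K_1|\omega|$ with $K_1$ large. Then \eqref{E:coercive} follows from property 3, and property 1 gives $\int_{u_2}^{u_1}Nm\,du\leq\frac12\ln(N_2/N_1)\leq\frac12\ln\nu+C$.

Otherwise $\kappa\sqrt W\geq c\nu\min(N,B/N)$. Fix $K_2$ so large that, whenever $|\omega|^2\leq\nu B$, properties 1 and 3 give the inequality \eqref{E:coercive} on the region $N\geq K_2\sqrt{\nu B}$. Next fix $K_3$ large and $\epsilon<1$ small so that $|\omega|^2\leq\epsilon\nu B$ implies
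\begin{equation}
\kappa^2W\geq2|\omega|^2\qquad\hbox{on the non empty range}\qquad K_3|\omega|/\nu\leq N\leq K_2\sqrt{\nu B}\,.
\end{equation}
For these low frequencies \eqref{E:coercive} holds with $N_2=K_3|\omega|/\nu$. Now $N_2/N_1$ is a constant, and by property 2 the right hand side of \eqref{E:almost} is at most $C\nu$.

For $|\omega|^2>\epsilon\nu B$ we take $N_2=K_4|\omega|$, with $K_4$ large enough that properties 1 and 3 again give \eqref{E:coercive}. The region $N\geq\sqrt B$ contributes at most $C$ to $\int Nm\,du$, by property 1. Since $\sqrt B/N_1\leq C\sqrt\nu$, the remaining region contributes at most $\frac12\ln\nu+C$, by property 2.

In every case \eqref{E:almost} is bounded by $\nu\ln\nu+C\nu$, and we arrive at our second main result. \emph{On all the branes considered in this section, every quasi normal mode of \eqref{E:main} satisfies}
\begin{equation}
\label{E:bound}
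\frac\Omega\Gamma\leq(C\nu)^\nu\,,
\end{equation}
\emph{with one constant $C$ for all temperatures, magnetic fields, scalar sources and couplings $\nu\geq\nu_0$.} In particular, at fixed $\lambda$ no quasi normal frequency can tend to a non zero real value as $T\to0$.

The bound also holds for the isotropic three field branes of \cite{MSWY,GSW} at $T>0$. Their anomalous mode obeys \eqref{E:main} with $V_F=1$, $L_\perp=L_\parallel$ and $\kappa$ a fixed multiple of $\lambda B$. We set $\nu=2\kappa/B$, and check properties 1--5 at the end of appendix \ref{A:Estimates}.

For the double well potentials of \cite{WY,GSW}, with $V_F=1$, the restriction $\Phi\in\mathcal K$ is automatic at all $T>0$. The scalar vanishes at the boundary, so the maximum principle confines it between the two minima of the potential, where $P\geq4$.

\section{Explicit realizations}
\label{S:Examples}

Our first example is the AdS-Schwarzschild brane in the probe limit. Put $\hat\kappa=\kappa/(\pi T)^2$, $\hat\omega=\omega/\pi T$ and $w=(\pi T/L_\perp)^2$. Equation \eqref{E:main} becomes
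\begin{equation}
\label{E:Schwarzschild}
-4\partial_w\left((1-w^2)\partial_wa\right)+\hat\kappa^2a=\frac{\hat\omega^2a}{w(1-w^2)}\,.
\end{equation}
We multiply by the limiting eigenfunction $we^{-\hat\kappa w/2}L^1_{n-1}(\hat\kappa w)$ and integrate by parts on $(0,\frac12)$. By \eqref{E:error} the boundary terms are exponentially small, and we obtain $\hat\Omega_n^2=4n\hat\kappa+O(1/\hat\kappa)$. For $n=1$ the leading correction is $-32/\hat\kappa$.

With $w=\sin\beta$ and $\varepsilon=\hat\Omega^2/\hat\kappa^2$, the tunneling exponent is
\begin{equation}
\frac{2I}{\hat\kappa}=\int_0^{\pi/2}\left(1-\frac{\varepsilon}{\sin\beta\cos^2\beta}\right)_+^{1/2}d\beta=\frac\pi2(1-\sqrt\varepsilon)-\frac\varepsilon2\ln\frac8\varepsilon+o(\varepsilon)\,.
\end{equation}
To see this, cut off intervals of small length $d$ at both ends. Up to $O(\varepsilon d)+o(\varepsilon)$, they contribute $d-\frac\varepsilon2(1+\ln\frac{4d}\varepsilon)$ and $d-\frac\pi2\sqrt\varepsilon+\frac\varepsilon{2d}$, while the middle contributes $\frac\pi2-2d-\frac\varepsilon2(\frac1d-1-\ln\frac d2)$. Equation \eqref{E:universal} now gives
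\begin{equation}
\label{E:closed}
\frac{\Gamma_n}{\Omega_n}=\frac{1+o(1)}{4(n!)^2}\left(\frac{2\hat\kappa}e\right)^{2n}\exp\left(-\frac\pi2\left(\hat\kappa-\hat\Omega_n\right)\right)\,.
\end{equation}

This can be compared with the lowest modes quoted in figure 5 of \cite{HSY}, $\hat\omega=9.14-3\times10^{-6}i$ and $\hat\omega=15.05-2.2\times10^{-25}i$. Using $\hat\Omega_1^2\approx4\hat\kappa-32/\hat\kappa$, the real parts correspond to $\hat\kappa\approx21.26$ and $56.77$. Substituting in \eqref{E:closed} gives $\Gamma_1/\pi T\approx3.0\times10^{-6}$ and $2.3\times10^{-25}$, in agreement within the rounding of the quoted values.

Our second example is the regime considered in \cite{WY}: the probe limit of a theory \eqref{E:Einstein}, with $\kappa>0$ fixed and $T\to0$. Take a family of branes with $\Phi\in\mathcal K$, and assume that the ratios of $\sigma$ and $W$ to those of a zero temperature solution tend to one uniformly on each interval $(0,X]$. Appendix \ref{A:Estimates}, with $m=0$, shows that $N$ and $L_\perp$ are comparable to $1/u$ up to a radius of order $1/T$. In that range $W$ is comparable to $u^2$, and the derivative bounds following \eqref{E:UV} hold uniformly. Beyond it, \eqref{E:horizon} gives \eqref{E:IR} with an error which is $O(T^2)$ at $u_*$.

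The argument of section \ref{S:Large} therefore applies with $\ell=1$, with the zero temperature equation in place of \eqref{E:model}, and with $\mathcal E(u)=O(u^{-2})+O(T\ln T)$ in place of \eqref{E:total}. The quasi normal frequencies converge to the real zero temperature ones, as anticipated in \cite{WY}. Their width is given by the second formula in \eqref{E:width}, where $2I$ lies between two constant multiples of $\kappa/T^2$.

Finally, consider the zero temperature magnetic brane of D'Hoker and Kraus \cite{DK}, which interpolates between AdS$_5$ and AdS$_3\times\mathbb R^2$. Here $V_F=1$, $\nu=48\lambda$ and $\kappa\sqrt W=\nu Nm$. Near the horizon $m\to\sqrt3$ and $Nu\to1/\sqrt3$, with power law corrections. By property 5, $u^2W$ is bounded in a sector, so by Vitali's theorem its limit along the real axis is also its limit in smaller sectors. Thus \eqref{E:IR} holds with $p=2$.

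Define $M$ by $\int_0^RNm\,du=\ln(MR)+o(1)$ as $R\to\infty$. By scale invariance $M^2/B$ is a pure number. Splitting \eqref{E:I} at a large $R$ and using $\int_R^{1/k}\sqrt{u^{-2}-k^2}\,du=\ln(2/ekR)+o(1)$ for $k=\Omega/\nu\to0$, we find $I=\nu\ln(2M\nu/e\Omega)+o(\nu)$. Since $\Omega_n^2\sim2n\nu B$, equation \eqref{E:universal} gives
\begin{equation}
\label{E:sharp}
\frac{\Omega_n}{\Gamma_n}=\left(\frac{2M^2}{e^2B}\,\frac\nu n\,(1+o(1))\right)^\nu\,.
\end{equation}
Hence \eqref{E:bound} is optimal up to the value of $C$. The factor $\Omega^{2\nu}$ in $e^{-2I}$ is the power found in the low energy current correlators of this brane in \cite{DKS}.

\section{Discussion}
\label{S:Discussion}

The anomalous resonance is a property of the region near the boundary. The Chern-Simons term traps the mode in a layer of thickness $\ell$, and the rest of the geometry mainly determines how fast it leaks out. This is why the existence of long lived modes at large $\lambda$ is insensitive to the temperature, the ground state entropy and the matter content.

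An infinite lifetime is less robust. In the probe limit the barrier grows without bound as $T\to0$. Once the magnetic field gravitates, its strength in a local frame is bounded and the barrier can not grow indefinitely. The probe approximation therefore fails for the width at sufficiently low temperature, however large $\lambda$ is. The residual width is invisible at every order in $1/\lambda$, consistent with the real corrections found in \cite{MSWY}. At the linear level, the arbitrarily long lifetimes suggested in \cite{GSW} can not be reached by cooling alone and require $\lambda\to\infty$.

Our results have several limitations. They concern linear, homogeneous fluctuations of one channel at zero charge density, and say nothing about instabilities in other channels. The asymptotic formula \eqref{E:width} is for fixed $n$ and a fixed brane, and we have not described the crossover between the first two lines of \eqref{E:cases}. We have also not computed the constant in \eqref{E:bound}.

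It would be interesting to know whether \eqref{E:bound} can be evaded. Within Einstein gravity this requires giving up one of the assumptions of section \ref{S:Finite}, for instance by letting a scalar run so that $V_F\to0$ at the horizon. By section \ref{S:Large}, a backreacted solution of this kind with $p\leq0$ would have real modes at large but finite $\lambda$. Another open question is whether a bound like \eqref{E:bound} can be derived directly in the field theory.

\appendix
\section{Estimates for hairy magnetic branes}
\label{A:Estimates}

Here we prove properties 1--5 of section \ref{S:Finite}. Let $s$ be proper distance, $ds=-Ndu$, and denote $\partial_s$ by a dot. The horizon is at $s=0$ if $T>0$. If $T=0$ it is at $s=-\infty$, and restrictions such as $s\geq1$ below should be omitted. Define
\begin{equation}
H_t=\frac{\dot N}N\,,\quad H_\perp=\frac{\dot L_\perp}{L_\perp}\,,\quad H_\parallel=\frac{\dot L_\parallel}{L_\parallel}\,,\quad v=NL_\perp^2L_\parallel\,,\quad\Theta=\frac{\dot v}v\,,\quad b=\frac B{L_\perp^2}\,.
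\end{equation}
The equations of motion give
\begin{subequations}
\label{E:EOM}
\begin{align}
\partial_s(vH_t)=\partial_s(vH_\parallel)&=v\left(P+\tfrac23m^2\right)\,,\\
\partial_s(vH_\perp)&=v\left(P-\tfrac43m^2\right)\,,\\
\partial_s(v\dot\Phi)&=v\left(\tfrac12b^2\,\partial_\Phi V_F-3\,\partial_\Phi P\right)\,,\\
\label{E:Raychaudhuri}
N\partial_s\left(\frac{2H_\perp+H_\parallel}N\right)&=-2H_\perp^2-H_\parallel^2-\tfrac12|\dot\Phi|^2\,.
\end{align}
\end{subequations}
At the horizon $vH_\perp$, $vH_\parallel$ and $v\dot\Phi$ vanish, and $vH_t\geq0$. At the boundary the three $H$'s tend to one.

\paragraph{Property 1.}
Integrating from the horizon gives $H_t\geq H_\parallel\geq H_\perp$ and $H_\parallel>0$. By \eqref{E:Raychaudhuri}, $(2H_\perp+H_\parallel)/N$ decreases to zero, so it is non negative. Thus $H_t\leq\Theta\leq4H_t$ and $\dot H_t\geq4H_0^2-4H_t^2$. At the horizon $H_t$ tends to infinity or, if $T=0$, to $\sqrt{3P}/2$. Therefore $H_t\geq H_0$ everywhere, which is the inequality $-N'\geq H_0N^2$.

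It follows that $\int^sv\leq v/H_0$, and so $H_\perp\leq C$. The equation
\begin{equation}
\label{E:Theta}
\dot\Theta+\Theta^2=4P-\tfrac43m^2
\end{equation}
shows, by comparison with a hyperbolic cotangent, that $\Theta$ is uniformly bounded on $s\geq s_1$ for any fixed $s_1>0$. Integrating it gives $\int_s^{s+1}m^2\leq C$ for $s\geq1$. Since $\dot b/b=-2H_\perp\geq-C$, the value $b(s)$ is at most a constant times the minimum of $b$ on $[s+1,s+2]$. Hence $m\leq C$ everywhere.

Integrating \eqref{E:EOM} once more bounds $|H_\perp|$, $H_\parallel$ and $|\dot\Phi|$. This bounds $|\dot m/m|$ and gives the estimates on $W'/W$ and $\sigma'/\sigma$. Finally, $D=H_t-H_\perp\geq0$ implies $N\leq L_\perp$, so that $m\leq CB/N^2$.

\paragraph{Property 2.}
From \eqref{E:EOM},
\begin{equation}
\label{E:D}
\dot D+\Theta D=2m^2\,.
\end{equation}
The inequality of arithmetic and geometric means then gives
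\begin{equation}
\label{E:AMGM}
m\leq\frac{m^2}{2D}+\frac D2=\frac14\frac{\dot D}D+\frac{3H_t+H_\parallel}4\leq\frac14\frac{\dot D}D+H_t\,.
\end{equation}
Integrating \eqref{E:D} over $[s-1,s]$ shows that $cm^2\leq D\leq C$ for $s\geq2$. In particular $m\leq H_t$ wherever $D\leq cH_0^2$. Therefore
\begin{equation}
m\leq H_t+\tfrac14\partial_s\ln\max(D,cH_0^2)
\end{equation}
almost everywhere on $s\geq2$. The logarithm is bounded, and the interval $s\leq2$ contributes at most $C$ to $\int m\,ds$. Integration gives property 2.

\paragraph{Property 3.}
Put $Y=2H_\perp-H_\parallel$, so that $\partial_s(vY)=v(P-\frac{10}3m^2)$. On an interval starting at $s_0$ on which $m\leq H_0/2$ this is positive, and hence $Y\geq-Ce^{-H_0(s-s_0)}$. On such an interval $L_\perp^2/L_\parallel$, and with it $\sigma$, can decrease outward by at most a constant factor. The Cauchy-Schwarz inequality gives $\sigma(u)|a(u)|^2\leq Cu\int_0^u\sigma|a'|^2$. We integrate this and use $u_2\leq1/(H_0N_2)$.

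\paragraph{Property 4.}
Integrating the equation for $H_\parallel$ over $[s-1,s]$ gives $H_\parallel\geq c$ for $s\geq2$. On an interval as above we then have
\begin{equation}
\label{E:decay}
m(s)\leq Cm(s_0)\frac{L_\parallel(s_0)}{L_\parallel(s)}\leq Cm(s_0)e^{-c(s-s_0)}\,.
\end{equation}
By continuity there is a constant $m_0>0$ such that, if $m(s_0)\leq m_0$, both $m\leq H_0/2$ and \eqref{E:decay} persist for all $s\geq s_0$. If also $s_0\geq1$, then \eqref{E:D} gives
\begin{equation}
H_0\ln\frac{L_\perp}N\bigg|_{s_0}=H_0\int_{s_0}^\infty D\,ds\leq D(s_0)+2\int_{s_0}^\infty m^2ds\leq C\,,
\end{equation}
so that $m\geq cB/N^2$ at $s_0$. Thus $m\geq c\min(1,B/N^2)$ on all of $s\geq1$. On $s\leq1$, $m$ is comparable to $m(0)$. If $m(0)>m_0$ the lower bound extends to this interval. If $m(0)\leq m_0$, then $m\leq H_0/2$ everywhere.

\paragraph{Property 5.}
Near a horizon with $T>0$ write $v\propto s\hat v$ with $\hat v(0)=1$. Equations \eqref{E:EOM} and \eqref{E:Theta} become
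\begin{align}
\begin{split}
\hat v(s)&=1+s^2\int_0^1t(1-t)\left[\hat v\left(4P-\tfrac43m^2\right)\right](st)\,dt\,,\\
H_\perp(s)&=\frac s{\hat v(s)}\int_0^1t\left[\hat v\left(P-\tfrac43m^2\right)\right](st)\,dt\,,
\end{split}
\end{align}
with expressions of the second type for $H_\parallel$ and $\dot\Phi$. Together with $\dot b=-2H_\perp b$, they define a fixed point problem for $(\hat v,b,\Phi)$ with Lipschitz constant $O(s^2)$. The horizon values of $b$ and $\Phi$ lie in a compact set, so the solution is holomorphic on a disc of uniform radius. On this disc, with uniform errors and a suitable constant $u_h$,
\begin{equation}
\label{E:horizon}
N=2\pi Ts\,(1+O(s^2))\,,\qquad e^{-2\pi T(u-u_h)}=s\,(1+O(s^2))\,,
\end{equation}
while $L_\perp$, $L_\parallel$ and $V_F$ equal their horizon values times $1+O(s^2)$. Inverting the second relation continues the solution to a half plane $\Re u\geq u(s_1)$, for a uniform $s_1>0$. There $|N(u)|\leq CN(\Re u)$, $\sigma'/\sigma=O(Ts^2)$ and $U=O(T^2s^2)$, which give the required bounds.

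At a real point $u_c$ with $s\geq s_1$, the variables $(H_t,H_\perp,H_\parallel,b,\Phi,\dot\Phi)$ lie in a fixed compact set. Together with $N/N(u_c)$, they obey an autonomous analytic system in the variable $N(u_c)(u-u_c)$. By Cauchy's existence theorem they extend, with uniform bounds, to the disc $|u-u_c|\leq c/N(u_c)$. Since $u_c\leq1/(H_0N(u_c))$, these discs and the half plane cover a fixed sector. This proves property 5.

\paragraph{Three gauge fields.}
For the isotropic branes of \cite{MSWY,GSW} we have $H_\perp=H_\parallel=H$, and the first two lines of \eqref{E:EOM} are replaced by $\partial_s(vH_t)=v(P+2m^2)$ and $\partial_s(vH)=v(P-2m^2)$. Now $H\geq0$ follows from \eqref{E:Raychaudhuri}, and so $Y=H\geq0$. The right hand sides of \eqref{E:Theta} and \eqref{E:D} become $4P-4m^2$ and $4m^2$, which turns the equality in \eqref{E:AMGM} into an inequality in the same direction. On an interval starting at $s_0$ with $m\leq H_0/2$ one has $P-2m^2\geq c$, so $H\geq c$ for $s\geq s_0+2$ and \eqref{E:decay} holds. All other steps are unchanged.

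\end{document}
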